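\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\cA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\conv}{\mathrm{Conv}}
\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent\fbox{#1} }

\begin{document}
\title{Extremal Counts of Topological Types for\\ Real Fewnomial Hypersurfaces}
\author{Claude}
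\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $n+k+1$ exponent vectors in $\Z^n$ and let the coefficients vary. We prove
that, for every fixed $k\geq 2$, the maximal number of diffeotopy types of the
resulting non-degenerate real hypersurfaces is $\Theta(n^{k(k-1)})$. For generic
supports with $k=2$, where Dickenstein, Rojas, Rusek, and Shih gave an $O(n^6)$
bound that Rusek later lowered to $O(n^2)$, we show that the maximum is
$2n^2+O(n^{3/2})$. For $k=2$ and fixed coefficient signs, we find the exact
maximal number of types in the positive orthant. It is linear in $n$, while the
best previous bound was quadratic.
\end{abstract}

\section{Introduction}
A real hypersurface defined by few monomials has bounded topological complexity,
however large its degree \cite{few}. It is then natural to ask how many
different shapes such a hypersurface can take when its exponents are fixed and
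its coefficients move. This is a sparse analogue of the counting problem behind
Hilbert's 16th Problem. Dickenstein, Rojas, Rusek, and Shih \cite{drrs}
discovered that for $n+3$ monomials in $n$ variables the answer is bounded by a
polynomial in $n$.

Here we find the true order of growth for $n+k+1$ monomials and every fixed $k$
(Theorem~\ref{thm:all} below). For $n+3$ monomials we also find the leading
constant (Theorem~\ref{thm:torus}) and, in a single orthant, the exact maximum
(Theorem~\ref{thm:exact}). Our main tool for telling types apart is a global
normal form: apart from a function of at most $k-1$ variables, the equation of
the hypersurface is a quadratic form.

\subsection{Background on Counting Topological Types}
\begin{dfn}
Let $\cA=\{a_1,\ldots,a_m\}\subset\R^n$ have $n$-dimensional convex hull, and
write $m=n+k+1$. A polynomial with {\bf support} $\cA$ is a sum
$f=\sum_i c_ix^{a_i}$ with all $c_i\in\R^*:=\R\setminus\{0\}$. Its zero set in
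the positive orthant $\R^n_+$ is $Z_+(f)$. When $\cA\subset\Z^n$, its zero set
in $(\R^*)^n$ is $Z^*_\R(f)$. Either set is {\bf smooth} if it contains no
critical point of $f$. We call $\cA$ {\bf generic} if each facet of $\conv\cA$
contains exactly $n$ points of $\cA$. We call $f$ {\bf non-degenerate} if no
truncation of $f$ to a face of $\conv\cA$, including $f$ itself, has a singular
zero in $(\R^*)^n$. \dia
\end{dfn}

\noindent
For generic $\cA$, non-degeneracy just means that $Z^*_\R(f)$ is smooth.

\begin{dfn}
Two subsets of $\R^n_+$ have the same {\bf type} if they are diffeotopic in
$\R^n_+$. Two subsets of $(\R^*)^n$ have the same {\bf type} if they become
diffeotopic in $(\R^*)^n$ after coordinate reflections are applied to one of
them. \dia
\end{dfn}

\noindent
These are the two kinds of moves used in \cite[Rem.\ 3.4]{drrs}. As in that
paper, whenever we discuss $Z^*_\R(f)$ we assume that $\cA$ {\bf affinely
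generates} $\Z^n$.

For generic $\cA$ with $k=2$, \cite[Thm.\ 1.3]{drrs} bounds the number of types
of smooth $Z^*_\R(f)$ by $\frac{26}{5}(n+4)^6$. Rusek \cite{rusek} reduced the
underlying count of discriminant chambers to $O(n^2)$. Rojas and Rusek
\cite[Thm.\ 1.1]{rr} then allowed arbitrary real supports, and showed that a
fixed support and fixed coefficient signs give at most
$\frac12n^2+\frac32n+6$ isotopy types of smooth $Z_+(f)$. The geometry of the
discriminant curve was studied further in \cite{bht,drt,drr}, and it is now
known that $Z_+(f)$ has at most $3$ connected components when $k=2$ \cite{drr}.

For $k=3$, a bound of $O(n^{11})$ was announced, with a sketch of proof, by
Gomez, Niles, and Rojas \cite{gnr}. For general $k$, the work of Basu and
Vorobjov \cite{bv} gives a bound exponential in a power of $m$. We know of no
earlier polynomial bound for $k\geq4$, and of no earlier matching lower bound on
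the number of types for any $k\geq2$.

\subsection{Main Results}
\subsubsection{The Growth Rate for Any Number of Terms}
Let $T(n,k)$ be the maximum, over all $\cA$ of cardinality $n+k+1$ affinely
generating $\Z^n$, of the number of types of $Z^*_\R(f)$ with $f$ non-degenerate
and of support $\cA$. We do not require $\cA$ to be generic.

\begin{thm}\label{thm:all}
For every fixed $k\geq2$ we have $T(n,k)=\Theta\!\left(n^{k(k-1)}\right)$ as
$n\to\infty$. The lower bound is attained by generic supports, and by
hypersurfaces with pairwise distinct sequences of Betti numbers.
\end{thm}

\noindent
The exponent $k(k-1)$ is thus optimal even if one counts only homotopy types.
For $n+4$ monomials the correct order is $n^6$.

\subsubsection{Sharp Counts for $n+3$ Terms}
\begin{thm}\label{thm:torus}
Let $n\geq2$, and let $\cA$ have cardinality $n+3$ and affinely generate $\Z^n$.
\begin{enumerate}
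\item If $\cA$ is generic, the smooth $Z^*_\R(f)$ with support $\cA$ have at
most $2n^2+7n+10$ types.
\item There are generic $\cA$ for which they have at least $2n^2-O(n^{3/2})$
types.
\item For arbitrary $\cA$ they have $O(n^2)$ types, even if degenerate $f$ with
smooth $Z^*_\R(f)$ are included.
\end{enumerate}
\end{thm}

\noindent
For surfaces defined by hexanomials, the bound $237920$ of
\cite[Cor.\ 1.4]{drrs} becomes $49$.

\begin{thm}\label{thm:exact}
Let $n\geq2$. Fix $\cA\subset\R^n$ of cardinality $n+3$, with $n$-dimensional
convex hull, and fix the signs of the coefficients. Then the number of types of
smooth $Z_+(f)$ is at most
\[
\left\lfloor\frac{n+3}{2}\right\rfloor \ \text{ if $\cA$ is generic,}
\qquad\text{and at most}\qquad
\max\left\{n+2,\left\lfloor\frac{3n}{2}\right\rfloor\right\}
\ \text{ in general.}
\]
Both bounds are attained for every $n\geq2$, with $\cA\subset\Z^n$.
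\end{thm}

\begin{ex}
The family $c_1-c_2x-c_3y+c_4x^4y+c_5xy^4$, with all $c_i>0$, has three
discriminant chambers \cite{rr,drt}. One of them gives two arcs and an oval. The
other two each give a pair of disjoint arcs, and any two such pairs are
diffeotopic in the open quadrant. So there are two types, as many as
Theorem~\ref{thm:exact} allows. \dia
\end{ex}

\begin{rem}
Two questions are not settled here. We do not determine the second-order term in
Theorem~\ref{thm:torus}. Also, when $k\geq3$ and $\cA$ is not generic,
Theorem~\ref{thm:all} does not count smooth hypersurfaces that are degenerate
along a proper face. \dia
\end{rem}

Section~\ref{sec:back} develops the normal form. We then prove
Theorem~\ref{thm:all} in Section~\ref{sec:all}, Theorem~\ref{thm:exact} in
Section~\ref{sec:exact}, and Theorem~\ref{thm:torus} in Section~\ref{sec:torus}.
Homology has rational coefficients throughout. We use the o-minimality of the
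real exponential field \cite{wilkie}, together with its standard consequences
\cite{vdd}.

\section{Background on Gale Duality and Convexity}\label{sec:back}
In logarithmic coordinates on the orthant with sign vector
$\sigma\in\{\pm1\}^n$, our polynomial becomes an exponential sum with
coefficients $c_i\sigma^{a_i}$. When only one orthant is under discussion we
write $f=\sum_ic_ie^{a_i\cdot x}$, with zero set $Z\subset\R^n$ and sign vector
$\eps:=(\mathrm{sign}\,c_i)_i$. We let $\cA_+$ and $\cA_-$ be the exponents of
the positive and negative terms, and set $p:=\#\cA_+$ and $q:=\#\cA_-$.

\begin{dfn}
Let $\hA$ be the matrix with columns $(1,a_i)$. Choose linear forms
$\ell_1,\ldots,\ell_m$ on $\R^k$, the {\bf Gale forms}, such that
$\ell:=(\ell_1,\ldots,\ell_m)$ maps $\R^k$ isomorphically onto $\ker\hA$. A
vector $\eps\in\{\pm1\}^m$ is a {\bf tope} if it is the sign vector of some
$\ell(\lambda)$. With $0\log0:=0$, we set
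\[
\gamma=\gamma(f):=\sum_i(\log|c_i|)\,\ell_i,\qquad
G:=\sum_i\ell_i\log|\ell_i|,\qquad g_\gamma:=G-\gamma. \quad\diamond
\]
\end{dfn}

A vector $w\in\R^m$ lists the values of an affine function on $\cA$ exactly when
$\sum_iw_i\ell_i=0$. In particular $\sum_i\ell_i=0$, so
$G(\theta\lambda)=\theta G(\lambda)$ for all real $\theta$. The linear form
$\gamma$ is the same in all orthants, and every linear form arises from some
choice of the $|c_i|$. The gradient of $G$ is the logarithm of the Horn-Kapranov
parametrization of the reduced $\cA$-discriminant \cite{kap}.

If $\cA$ affinely generates $\Z^n$ then $\hA$ has rank $n+1$ modulo $2$. The
vectors $\pm(\sigma^{a_i})_i$ then form a subgroup of $\{\pm1\}^m$ of order
$2^{n+1}$. We call its $2^k$ cosets {\bf classes}. As the orthant varies, the
pair $\pm\eps$ runs exactly once through the class of the coefficient signs.

\subsection{Reducing to $k-1$ Variables}
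Write $f=P-Q$, where $P$ is the sum of the positive terms. Recall that the
Legendre transform of a convex function $\vp$ is
$\vp^*(t):=\sup_s\,(t\cdot s-\vp(s))$. Passing from a difference of convex
functions to the difference of their transforms is Toland's duality
\cite{toland}. The entropy formula below is familiar from signomial optimization
\cite{cs}.

\begin{prop}\label{prop:normal}
Suppose $\eps$ is a tope. There are integers $d,\alpha,\beta\geq0$ depending
only on $(\cA,\eps)$, smooth convex functions $\vp_\pm$ on $\R^d$, and global
smooth coordinates $(s,\xi,\eta)\in\R^d\times\R^\alpha\times\R^\beta$ on $\R^n$,
such that
\[
\log(P/Q)=|\xi|^2-|\eta|^2-h(s),\qquad h:=\vp_--\vp_+ .
\]
We have $d\leq k-1$, with equality exactly when $\cA_+$ and $\cA_-$ are each
affinely independent. Furthermore:
\begin{enumerate}
\item If $d=k-1$ then $\alpha=p-k$ and $\beta=q-k$. The dual of $\R^d$ can be
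affinely identified with
$\Lambda:=\{\lambda\mid\sum_{a_i\in\cA_+}\ell_i(\lambda)=1\}$ so that
\[
\vp^*_\pm=\sum_{a_i\in\cA_\pm}|\ell_i|\log\left|\frac{\ell_i}{c_i}\right|
\ \text{ on }\
\Delta_\pm:=\{\lambda\in\Lambda\mid\pm\ell_i(\lambda)\geq0
\text{ for all }a_i\in\cA_\pm\},
\]
and $\vp^*_\pm=+\infty$ elsewhere. In particular $\vp^*_+-\vp^*_-=g_\gamma$ on
$\Delta_+\cap\Delta_-$.
\item Suppose $k=2$ and $d=0$, and define $\Delta_\pm$ as above. On
$\Delta_+\cap\Delta_-$, either $g_\gamma$ is strictly convex and
$h=\min g_\gamma$, or $g_\gamma$ is strictly concave and $h=\max g_\gamma$.
\end{enumerate}
\end{prop}

\pf A vector in $\ker\hA$ with signs $\eps$ exhibits a point in the relative
interiors of both $\conv\cA_+$ and $\conv\cA_-$. Translate $\cA$ so that this
point is the origin. This does not change $P/Q$. Let $V_\pm$ be the span of
$\cA_\pm$ and let $V_0:=V_+\cap V_-$. Since $V_++V_-=\R^n$,
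\[
d:=\dim V_0=\dim V_++\dim V_--n\leq(p-1)+(q-1)-n=k-1 .
\]
Extend a basis of $V_0$ to bases of $V_+$ and of $V_-$. In the dual linear
coordinates $(s,\xi,\eta)$, the sum $P$ depends only on $(s,\xi)$ and $Q$ only
on $(s,\eta)$.

As a function of $(s,\xi)$, $\log P$ has positive definite Hessian. It tends to
$+\infty$ at infinity, because the origin is interior to $\conv\cA_+$ in $V_+$.
So for each $s$ it has a unique minimizer in $\xi$, depending smoothly on $s$,
and the minimum value $\vp_+(s)$ is smooth and convex. Shift $\xi$ so that the
minimizer is $0$, and put $E:=\log P-\vp_+$.

We now use Moser's path method. Let $E_\tau:=(1-\tau)E+\tau|\xi|^2$ for
$\tau\in[0,1]$. Taylor's formula gives smooth matrix functions $K$ and $S_\tau$
with $E-|\xi|^2=\xi\cdot K\xi$ and $\nabla_\xi E_\tau=S_\tau\xi$. The matrix
$S_\tau$ is an average of Hessians, so it is symmetric and positive definite.
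For fixed $s$, the function $E_\tau$ is constant along solutions of
$d\xi/d\tau=S_\tau^{-1}K\xi$. These solutions stay bounded, since
$E_\tau\geq\min\{E,|\xi|^2\}$. The time-one map is therefore a global change of
coordinates turning $E$ into $|\xi|^2$. Treating $Q$ in the same way gives the
normal form.

For $t\in V_0$ we have $\vp_+^*(t)=(\log P)^*(t)$. By the Gibbs variational
formula, this is the minimum of $\sum u_i\log(u_i/|c_i|)$ over all ways of
writing $t$ as a convex combination $\sum u_ia_i$ of $\cA_+$. It is $+\infty$ if
there is no such way. The same holds for $\vp^*_-$. If $d=k-1$, barycentric
coordinates are unique and $\lambda\mapsto\sum_{a_i\in\cA_+}\ell_i(\lambda)a_i$
maps $\Lambda$ bijectively onto $V_0$. This gives (1).

In (2), exactly one of $\cA_\pm$ is affinely dependent. The Gale forms of the
other set are constant on $\Lambda$. On $\Delta_+\cap\Delta_-$, the absolute
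values of the Gale forms of the dependent set run through all its convex
representations of the origin. Since $h=\vp^*_+(0)-\vp^*_-(0)$, the assertion
follows. \qed

\medskip
For a smooth function $H$ on $\R^d$ having $0$ as a regular value, let
$Z(H):=\{|\xi|^2-|\eta|^2=H(s)\}$. In Proposition~\ref{prop:normal}, $Z$ is
smooth exactly when $0$ is a regular value of $h$.

\begin{lemma}\label{lem:model}
\mbox{}
\begin{enumerate}
\item If $H_1\circ\Theta$ and $H_0$ have the same sign everywhere, for some
diffeomorphism $\Theta$ of $\R^d$, then an ambient diffeomorphism carries
$Z(H_0)$ to $Z(H_1)$.
\item With the convention $\tH_{-1}(\emptyset)=\mathbb{Q}$, we have
$\tH_j(Z(H))\cong\tH_{j-\alpha}(\{H<0\})\oplus\tH_{j-\beta}(\{H>0\})$.
\end{enumerate}
\end{lemma}

\pf For (1), write $H_1\circ\Theta=\rho^2H_0$ with $\rho$ smooth and positive,
and use the map $(s,\xi,\eta)\mapsto(\Theta(s),\rho(s)\xi,\rho(s)\eta)$.

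For (2), the Mayer-Vietoris sequence shows that $\tH_j(Z(H))$ is the direct sum
of the groups $\tH_j$ of the two sides of $Z(H)$. Shrinking $\eta$ retracts the
side $\{|\xi|^2-|\eta|^2>H\}$ onto $\{|\xi|^2>H\}\subset\R^{d+\alpha}$. The
complement of the latter set has a proper deformation retraction onto
$C:=\{H\geq0\}\subset\R^d$. Two applications of Alexander duality give
\[
\tH_j(\{|\xi|^2>H\})\cong H_c^{d+\alpha-j-1}(C)\cong\tH_{j-\alpha}(\{H<0\}).
\]
The other side is handled symmetrically. \qed

\medskip
An orientation-preserving diffeomorphism of $\R^n$ is diffeotopic to the
identity. So for hypersurfaces with a mirror-symmetric model, such as $Z(H)$
with $\alpha+\beta\geq1$, an ambient diffeomorphism already gives equality of
types.

\begin{lemma}\label{lem:nontope}
If $\eps$ is not a tope then one of the following holds, and which one holds
depends only on $(\cA,\eps)$.
\begin{enumerate}
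\item All entries of $\eps$ are equal, and $Z$ is empty.
\item $Z$ is diffeotopic to a hyperplane.
\item There is a proper face of $\conv\cA$, meeting $\cA$ in a set $\cA'$, such
that $\eps$ restricts to a tope of $\cA'$. In suitable global coordinates, $Z$
is the product of $Z(h(s)-e^\tau)$ and a Euclidean space. Here $\tau$ is one
more variable, and $h$ comes from Proposition~\ref{prop:normal} applied to the
truncation of $f$ or of $-f$ to $\cA'$.
\end{enumerate}
The third case does not occur when $\cA$ is generic.
\end{lemma}

\pf By Tucker's complementarity theorem \cite{tucker}, there are $u\in\ker\hA$
and an affine function $w$ such that, for each $i$, one of $\eps_iu_i$ and
$\eps_iw(a_i)$ is positive and the other is zero. Since $\eps$ is not a tope,
$w\neq0$. If $w$ has constant nonzero sign on $\cA$, we are in case (1).
Otherwise $w$ is not constant, and we may take it to be the last coordinate.

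If $w$ takes both signs on $\cA$, then $f$ has positive $x_n$-derivative and
runs from $-\infty$ to $+\infty$ on each vertical line. So $Z$ is a graph, and
we are in case (2).

In the remaining case we may assume $w\geq0$ on $\cA$, after replacing $f$ by
$-f$. Let $\cA':=\cA\cap\{w=0\}$ and let $f_0$ be the corresponding truncation.
The vector $u$ shows that $\eps$ restricts to a tope of $\cA'$. Thus $\cA'$ is
affinely dependent and $\cA$ is not generic. Since $f-f_0$ increases from $0$ to
$+\infty$ with $x_n$, we can replace $x_n$ by $\tau:=\log(f-f_0)$. By
Proposition~\ref{prop:normal}, $f_0$ is a smooth positive multiple of
$|\xi|^2-|\eta|^2-h(s)$. Absorbing the multiple into $\tau$ gives (3). \qed

\subsection{Reading the Topology from a Word}
\begin{dfn}
The {\bf word} of a function from a subset of $\R$ to $[-\infty,+\infty]$ is the
longest alternating sequence of letters $+$ and $-$ that occurs as its sequence
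of signs at increasing points. \dia
\end{dfn}

\begin{lemma}\label{lem:legendre}
Let $\vp,\psi:\R\to(-\infty,+\infty]$ be proper, closed, and convex. Then
$\psi-\vp$ and $\vp^*-\psi^*$ have the same word, each difference being taken
where at least one of its terms is finite.
\end{lemma}

\pf Suppose $\vp(s)<\psi(s)$. Choose an affine function $L\leq\psi$ with
$L(s)>\vp(s)$, and let $t$ be its slope. Then
$\psi^*(t)\leq-L(0)<ts-\vp(s)\leq\vp^*(t)$. In the same way, a point $s'$ with
$\psi(s')<\vp(s')$ gives an affine $L'\leq\vp$ with $L'(s')>\psi(s')$, whose
slope $t'$ satisfies $\vp^*(t')<\psi^*(t')$. We have $L(s)>L'(s)$ and
$L'(s')>L(s')$, so $(t'-t)(s'-s)>0$. Every alternating sequence of signs of
$\psi-\vp$ therefore occurs for $\vp^*-\psi^*$. The converse follows from
$\vp^{**}=\vp$ and $\psi^{**}=\psi$. \qed

\medskip
For the rest of this section let $k=2$. A {\bf pole} is the zero in $\Pro^1_\R$
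of a nonzero Gale form, and $M$ denotes the number of poles. The poles and the
inflection points of $G$ cut $\Pro^1_\R$ into closed {\bf arcs}. On each of the
two cones over an arc, $G$ is convex or concave. By homogeneity this can be
tested in any affine chart. If $G$ is linear on a cone we call it convex there.
The first part of the next lemma is the bound on cusps from \cite{rr}.

\begin{lemma}\label{lem:flex}
If $G$ is not linear then it has at most $M-3$ inflection points. Suppose it has
$M-3$ of them in the interval between two consecutive poles. Choose a chart
$\lambda=(1,t)$ in which this interval is $(0,\infty)$. At each finite pole, add
up the slopes of the Gale forms vanishing there. Then these $M-1$ sums are
nonzero and alternate in sign.
\end{lemma}

\pf In a chart with one pole at infinity, $G''=\sum_{j=1}^{M-1}W_j/(t-t_j)$,
where $W_j$ is the sum of the slopes at the pole $t_j$. Since $\sum W_j=0$, the
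numerator of this rational function has degree at most $M-3$. If it has $M-3$
positive roots, it has constant sign on $(-\infty,0]$. The residues $W_j$ then
alternate. \qed

\medskip
Now let $\eps$ be a tope with $d=1$. Put $I:=\Delta_+\cap\Delta_-$ and
$\tg:=\vp^*_+-\vp^*_-$. Call an end of $I$ {\bf tied} if Gale forms of both
$\cA_+$ and $\cA_-$ vanish there. Two such forms are negative multiples of each
other, so the other $n+1$ points of $\cA$ lie on a proper face. Hence there are
no tied ends when $\cA$ is generic.

Let $J_1,\ldots,J_r$ be the arcs making up $I$, in order. Put $x_j:=-$ if $G$ is
convex on $J_j$, and $x_j:=+$ otherwise. With $x_0:=-x_1$ and $x_{r+1}:=-x_r$,
we obtain an alternating word $x_0x_1\cdots x_{r+1}$ that does not depend on
$\gamma$. By Lemma~\ref{lem:flex}, $r+2\leq\max\{3,M\}$.

\begin{prop}\label{prop:word}
For $1\leq j\leq r$, keep the letter $x_j$ if $g_\gamma$ takes the sign $x_j$
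somewhere on $J_j$. Keep $x_0$ if the left end of $I$ is untied, or if
$g_\gamma$ has sign $x_0$ there. Treat $x_{r+1}$ likewise. Merging equal
neighbors among the kept letters then gives the word of $h$.

If $n\geq2$ and $Z$ is smooth, the type of $Z$ depends only on $\alpha$,
$\beta$, and this word up to reversal. If the word has $N_\pm$ letters $\pm$,
the reduced Poincar\'e polynomial of $Z$ is
\begin{equation}\label{eq:poin}
z^{\alpha-1}\ \text{ if }N_-=0,\qquad z^{\beta-1}\ \text{ if }N_+=0,\qquad
(N_--1)z^\alpha+(N_+-1)z^\beta\ \text{ otherwise.}
\end{equation}
\end{prop}

\pf By Lemma~\ref{lem:legendre}, $h$ has the same word as $\tg$, and
$\tg=g_\gamma$ on $I$. At an end where only forms of $\cA_+$ vanish,
$G''\to+\infty$, and $\tg=+\infty$ just beyond that end. Both signs are reversed
for $\cA_-$. So the kept letters are signs of $\tg$ at points that occur in the
correct order. Call these points witnesses.

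It remains to check that every maximal interval $U$ on which $\tg$ has constant
nonzero sign contains a witness. Say the sign is $-$. If $U$ misses $I$, it is
the part beyond an untied end, and we are done. If $U$ meets a convex arc, it
contains all points of that arc where $g_\gamma<0$, including the witness.
Otherwise $U\cap I$ is a component of the negative set of $g_\gamma$ on a single
concave arc, so it contains an endpoint of that arc. This endpoint lies on no
convex arc, so it is an end of $I$. The outer letter at that end is $-$. It is
kept, and its witness lies in $U$. The sign $+$ is handled symmetrically.

If $Z$ is smooth then $h$ has only simple zeros, and they are finite in number
because its word is finite. The remaining assertions follow from
Lemma~\ref{lem:model}. \qed

\section{The Proof of Theorem~\ref{thm:all}}\label{sec:all}
We begin with three lemmas. The first is a bihomogeneous version of the
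Khovanskii-Rolle method \cite{few,bs}, combined with Milnor's argument for
bounding Betti numbers \cite{milnor}. Its point is that only the variables
appearing inside logarithms contribute to the exponent.

Let $\Pi$ be a product of $M\geq1$ nonzero affine functions of $x\in\R^N$, and
let $U:=\{\Pi\neq0\}$. Let $L_1,\ldots,L_r$ be linear combinations of the
logarithms of the absolute values of these functions. A function on
$U\times\R^s$ has {\bf size} $e$ if it is a polynomial in $x$, $y\in\R^s$, and
$L_1,\ldots,L_r$, of degree at most $eM$ in $x$ and at most $e$ in the other
arguments. We write $b(\cdot)$ for the sum of the Betti numbers, and
$b_c(\cdot)$ for its analogue with compact supports.

\begin{lemma}\label{lem:betti}
There is a constant $C=C(N,r,s,e)$ with the following properties.
\begin{enumerate}
\item Any $N+s$ functions of size $e$ have at most $CM^N$ non-degenerate common
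zeros.
\item The common zero set $S$ of finitely many functions of size $e$ satisfies
$b_c(S)\leq CM^N$.
\end{enumerate}
\end{lemma}

\pf The operators $\Pi\,\partial/\partial x_j$ and $\partial/\partial y_j$
increase size by at most $1$, and they introduce no new $L_i$.

We prove (1) by induction on $r$. For $r=0$, the bihomogeneous B\'ezout bound is
$\binom{N+s}{N}(eM)^Ne^s$. For $r>0$, replace $L_r$ by a new variable $z$, and
adjoin the function $z'\Pi-1$ with another new variable $z'$. We obtain a system
$F$ of $N+s+1$ functions in $N+s+2$ variables that does not involve $L_r$. We
must count the non-degenerate solutions of $F=H=0$, where $H:=z-L_r$. Any finite
set of them survives a small change of the constant terms. By Sard's Theorem we
may thus assume that $\{F=0\}$ is a smooth curve on which all zeros of $H$ are
simple. Because of the equation in $z'$, this curve is closed in $\R^{N+s+2}$.

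Let $J$ be $\Pi^N$ times the Jacobian determinant of $(F,H)$. It has bounded
size and does not involve $L_r$. On the curve, $J$ is the derivative of $H$
along a nowhere zero tangent field, so it has opposite signs at consecutive
zeros of $H$. Between two such zeros there is therefore a non-degenerate
solution of $F=J-\delta=0$, for small generic $\delta$. This accounts for all
but at most one zero on each non-compact component. Each non-compact component
is unbounded, so it meets a large generic sphere transversally. Both counts are
$O(M^N)$ by induction.

For (2), adjoin $z'\Pi-1$ again. Then $S=\{\Phi=0\}$ is closed in a Euclidean
space with coordinates $v$, where $\Phi$ is the sum of the squares of our
functions. Let $B$ be the closed ball $\{|v|\leq R\}$. For large $R$, the conic
structure of $S$ at infinity gives
$b_c(S)\leq b(S\cap B)+b(S\cap\partial B)$. The second set has the same form as
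the first, with one more equation, so it suffices to treat $S\cap B$.

This set is a decreasing intersection of compact sets
$K=\{\Phi+\delta|v|^2\leq\delta R_1^2\}$, with $\delta\downarrow0$ and
$R_1\downarrow R$. By Sard's Theorem we can take each $\delta R_1^2$ to be a
regular value. Alexander duality gives $b(K)\leq b(\partial K)$. By the Morse
inequalities, $b(\partial K)$ is at most the number of critical points of a
generic linear function on $\partial K$. These are non-degenerate solutions of a
Lagrange multiplier system of bounded size, so $b(K)=O(M^N)$ by (1). Continuity
of \v{C}ech cohomology gives the same bound for $S\cap B$. \qed

\medskip
The next two lemmas let us design $G$. We identify linear forms on $\R^k$ with
affine functions of $t\in\R^{k-1}$ via $\lambda=(1,t)$, and we put
$\Omega:=[-2,2]^{k-1}$.

\begin{lemma}\label{lem:interp}
Given values at $N$ points of $[-2,2]$, there are at most $N$ affine functions
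$\ell_i$ of one variable, without zeros in $[-2,2]$, such that
$\sum\ell_i\log|\ell_i|$ plus a suitable affine function takes these values.
\end{lemma}

\pf Let $t_1,\ldots,t_N$ be the points. The functions
$\tau\mapsto(t_j-\tau)\log(t_j-\tau)$ on $(-\infty,-2)$ are linearly
independent, because their second derivatives $1/(t_j-\tau)$ are. So the matrix
of their values at suitable $\tau_1,\ldots,\tau_N$ is invertible, and some
$\sum w_i(t-\tau_i)\log(t-\tau_i)$ takes the given values. Take the nonzero
functions among the $w_i(t-\tau_i)$. \qed

\begin{lemma}\label{lem:real}
Let $\ell^\circ_1,\ldots,\ell^\circ_N$ be nonzero affine functions on
$\R^{k-1}$. Give them labels $\rho_i\in\F_2^k$ that span $\F^k_2$ and sum to
zero. Put $N_0:=N+2k(k+1)+2$. For all $m=n+k+1\geq N_0$ and $\delta>0$ there is
a generic $\cA$ of cardinality $m$, affinely generating $\Z^n$, whose Gale forms
satisfy the following.
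\begin{enumerate}
\item For $i\leq N$, the coefficients of $\ell_i$ are within $\delta$ of those
of $\ell^\circ_i$. The other forms have no zeros in $\Omega$, and they are
negative there for $i>N_0$.
\item On $\Omega$, $G$ is within $\delta$ of
$\sum_{i\leq N}\ell_i^\circ\log|\ell_i^\circ|$ plus an affine function.
\item Every tope has $d=k-1$ and $\alpha,\beta\geq1$.
\item Two sign vectors are in the same class exactly when they have the same
value of $\sum_{i\leq N,\ \eps_i=-1}\rho_i$.
\end{enumerate}
\end{lemma}

\pf Choose a basis $\kappa_1,\ldots,\kappa_k$ of affine functions positive on
$\Omega$. Append $k+1$ copies of each of $\pm\kappa_1,\ldots,\pm\kappa_k$. Also
append $m-N_0$ copies of the constant $-1$, to be placed last. None of this
changes $\sum\ell\log|\ell|$. Let $S$ be the sum of all functions so far, and
append $R-S$ and $-R$ for a large constant $R$. On $\Omega$, these two
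contribute $-(1+\log R)S+O(1/R)$. We now have $m$ forms with sum zero. Give all
the new ones the label $0$.

Rational numbers with odd denominator and prescribed parity are dense. So we can
perturb the forms, keeping their sum zero, until their coefficients have odd
denominators and reduce modulo $2$ to the labels, and any $k$ of the forms are
independent. A small enough perturbation satisfies (1) and (2).

The lattice $\{w\in\Z^m\mid\sum w_i\ell_i=0\}$ is saturated and has rank $n+1$.
It has a basis beginning with $(1,\ldots,1)$, and we take this basis as the rows
of $\hA$. Saturation implies that $\cA$ affinely generates $\Z^n$. Any $n+1$
points of $\cA$ are affinely independent, since the other $k$ forms have no
common zero besides the origin. In particular $\cA$ is generic. The perturbed
copies of $\pm\kappa_j$ force $p,q\geq k+1$ for every tope, and hence
$p,q\leq n$. This gives (3). Finally, the row space of $\hA$ modulo $2$ lies in
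the kernel of $w\mapsto\sum w_i\rho_i$. Both spaces have dimension $n+1$, so
they are equal, which gives (4). \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:all}:} The first two steps give the
upper bound, and the last two give the lower bound.

\step{Chambers:} For $\lambda\neq0$, let the {\bf flat} $V(\lambda)\subset\R^k$
be the common kernel of the Gale forms vanishing at $\lambda$. Let $X$ be the
set of pairs $([\lambda],\gamma)$, with $[\lambda]\in\Pro^{k-1}_\R$ and $\gamma$
a linear form, such that
\begin{equation}\label{eq:X}
\gamma(v)=\sum_{i:\ \ell_i(\lambda)\neq0}\ell_i(v)\log|\ell_i(\lambda)|
\quad\text{for all }v\in V(\lambda).
\end{equation}
Since $V(\lambda)\subset V(\lambda')$ for $\lambda'$ near $\lambda$, the set $X$
is closed. Its projection to $\gamma$-space is thus proper, with closed image
$D$. The set $D$ has measure zero: for each flat $V$, condition \eqref{eq:X}
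confines $\gamma|_V$ to the image of a manifold of dimension $\dim V-1$.

Suppose a truncation of $f$ to a face has a singular zero. The values of its
terms there, extended by zeros, form a vector $\ell(\lambda)$ that satisfies
\eqref{eq:X}. So $f$ is non-degenerate whenever $\gamma(f)\notin D$.

Next, the type is locally constant near any non-degenerate $f$. This is
essentially classical (see \cite[Ch.\ 11]{gkz} and \cite{bht}), and we include a
short proof. In a fixed orthant put
$u_i:=c_ie^{a_i\cdot x}/\sum_j|c_j|e^{a_j\cdot x}$ and $F:=\sum u_i$. We claim
that $F^2+|\nabla F|^2$ is bounded away from $0$, uniformly for all $x$ and all
nearby coefficients. If not, then along some sequence of points, with
coefficients tending to those of $f$, the vectors $u$ converge to a nonzero
$u^*\in\ker\hA$. The numbers $\log|u_i/c_i|$ are the values on $\cA$ of affine
functions $w_\nu$. They converge on the support $\cA'$ of $u^*$ and tend to
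$-\infty$ off it. Choose affine functions $w'_\nu$ that agree with $w_\nu$ on
$\cA'$ and converge to some $w'$. For large $\nu$, the function $w_\nu-w'_\nu$
shows that $\cA'$ is cut out by a face. Since $u^*_i=c_ie^{w'(a_i)}$ on $\cA'$,
the truncation to that face has a singular zero, a contradiction. So along a
short path of coefficients with parameter $\tau$, the vector field
$-(\partial_\tau F)\nabla F/(F^2+|\nabla F|^2)$ is smooth and bounded. Its flow
is a diffeotopy carrying the zero sets along.

Given a non-degenerate $f$, we can therefore move $\gamma(f)$ off $D$ without
changing the type. By reflections and a global sign change, we can also make the
coefficient signs equal to a chosen representative of their class. The
coefficient vectors with given signs, and with $\gamma$ in a given component of
the complement of $D$, form a connected set. Hence the number of types is at
most $2^k\,b_0(\R^k\setminus D)$.

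\step{Counting the Chambers:} Like Basu and Vorobjov \cite{bv}, we use the
following inequality of Gabrielov, Vorobjov, and Zell \cite{gvz}. If $Y'\to Y$
is a continuous definable surjection of compact definable sets, with $j$-fold
fibre product $Y'_j$, then $b_i(Y)\leq\sum_{j=1}^{i+1}b_{i+1-j}(Y'_j)$. We apply
it to the one-point compactifications $X^+\to D^+$. Writing $X_j$ for the
$j$-fold fibre product of $X$ over $D$, Alexander duality in $S^k$ gives
\[
b_0(\R^k\setminus D)=1+b_{k-1}(D^+)\leq1+\sum_{j=1}^k\bigl(1+b_c(X_j)\bigr).
\]
Partition $X_j$ according to the flats $V_i=V(\lambda_i)$, $1\leq i\leq j$.
Bounding $\sum\dim V_i$ from above gives a filtration by closed sets, whose
layers are topological disjoint unions of these pieces. So $b_c(X_j)$ is at most
the sum of the values of $b_c$ on the pieces.

On one piece, each $[\lambda_i]$ ranges over the complement of at most $m$
hyperplanes in an affine space of dimension $\dim V_i-1$. By \eqref{eq:X}, the
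piece is defined by at most $k^2$ equations, each equating a linear function of
$\gamma$ with a linear combination of logarithms. Lemma~\ref{lem:betti}, with
$y=\gamma$, bounds its $b_c$ by $O(\prod_im^{\dim V_i-1})$. There are at most
$m^e$ flats of codimension $e$, so $\sum_Vm^{\dim V-1}\leq km^{k-1}$. Therefore
$b_c(X_j)=O(m^{j(k-1)})$, and $T(n,k)=O(n^{k(k-1)})$.

\step{Clusters of Small Cells:} Let $K$ be a positive integer and
$\theta:=K^{-k}/(8k)$. Put
\[
\Gamma:=\{v+i\theta\mid v\in\{0,1\},\ i\in\{0,\ldots,K-1\}\}.
\]
The grid $\Gamma^{k-1}$ consists of one {\bf cluster} of $K^{k-1}$ points near
each $v\in\{0,1\}^{k-1}$. For each $j\in\{1,\ldots,k-1\}$, take the following
affine functions of $t_j$, where $e_1,\ldots,e_k$ is the standard basis of
$\F_2^k$:
\begin{itemize}
\item[(a)] $2^{j-1}k$ copies of $t_j-\frac12$, with label $0$;
\item[(b)] at most $2K$ functions from Lemma~\ref{lem:interp}, with label $0$,
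chosen so that (a) and (b) together contribute $iK^{j-1}$ to
$\sum\ell\log|\ell|$ at $t_j=v+i\theta$, up to an affine function;
\item[(c)] for each $\tau\in\Gamma$, the pair $\delta_1\pm(t_j-\tau)$, both with
label $e_j$.
\end{itemize}
Add two copies of the constant $1$ with label $e_k$. We have $N=O(K)$ functions,
so for large $n$ we can take $K=\Theta(n)$ with $m>2N_0$. Choose $\delta_1>0$
small, and then apply Lemma~\ref{lem:real} with $\delta$ much smaller than
$\delta_1$.

Each $\tau\in\Gamma^{k-1}$ has a tope $\eps^\tau$. The region where the Gale
forms have these signs is a slightly deformed cube of side $2\delta_1$, which we
call the {\bf cell} of $\tau$. Exactly $2K-1$ forms with label $e_j$ are
negative there, for each $j<k$. So all the $\eps^\tau$ lie in one class $E$.

We claim that the $\pm\eps^\tau$ are the only topes in $E$. Let $\lambda$ be a
unit vector whose tope lies in $E$. For each $j<k$, an odd number of the forms
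with label $e_j$ are negative. Since these forms come in $2K$ pairs, the two
members of some pair have equal signs. Writing
$\lambda=(\lambda_0,\ldots,\lambda_{k-1})$, this forces
$|\lambda_j-\tau_j\lambda_0|=O(\delta_1)$ for some $\tau_j\in\Gamma$. So
$\lambda$ is a multiple of $(1,t)$ with $t$ within $O(\delta_1)$ of a grid point
$\tau$. At $(1,t)$ each of these pairs has positive sum, so both of its members
are positive. Hence $t$ lies in the cell of $\tau$, proving the claim.

Take $f$ with signs in $E$. By Lemma~\ref{lem:nontope}, $Z^*_\R(f)$ is the
disjoint union of one hypersurface $Z_\tau$ for each grid point $\tau$, and of
copies of $\R^{n-1}$.

\step{Reading Off the Betti Numbers:} Because of (a), the integer $\alpha$ of
$\eps^\tau$ depends only on the cluster $v$, and equals
$\alpha_v=\alpha_0+k\sum_j2^{j-1}v_j$. These numbers are distinct, congruent
modulo $k$, and at least $2$. Since $m>2N_0$, all the corresponding $\beta$
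exceed all the $\alpha_v$. An open subset of $\R^{k-1}$ has reduced homology
only in degrees $-1,\ldots,k-2$. So Lemma~\ref{lem:model} shows that, for smooth
$Z^*_\R(f)$,
\[
b_{\alpha_v-1}(Z^*_\R(f))=\#\{\tau\text{ in the cluster }v\mid
\{h<0\}\text{ is empty for }\eps^\tau\}.
\]
Only forms of $\cA_+$ vanish on the closed cell of $\tau$. So this closed cell
is $\Delta_+$, and it lies inside $\Delta_-$. Now $h\geq0$ is equivalent to
$\vp^*_+\geq\vp^*_-$. By Proposition~\ref{prop:normal}, this holds exactly when
$g_\gamma\geq0$ on the cell.

Give the grid point $v+\theta(i_1,\ldots,i_{k-1})$ the {\bf height}
$\sum_ji_jK^{j-1}$. In each cluster, the heights are $0,1,\ldots,K^{k-1}-1$. The
contribution of (c) to $G$ tends to $0$ with $\delta_1$. So, after one fixed
affine function is subtracted, $G$ is within $1/8$ of the height on every cell.

Now let $v$ range over the origin and the $k-1$ standard basis vectors of
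$\R^{k-1}$, and choose any integers $y_v\in\{0,\ldots,K^{k-1}\}$. Let $L$ be the
affine function with $L(v)=y_v-\frac12$. By our choice of $\theta$, and since
$\delta_1$ is small, $L$ is within $1/8$ of $L(v)$ on the cells of the cluster
$v$. So there is a $\gamma\notin D$ such that, on each cell of these $k$
clusters, $g_\gamma$ has the sign of $\text{height}-y_v+\frac12$. Then
$b_{\alpha_v-1}(Z^*_\R(f))=K^{k-1}-y_v$. We obtain
$(K^{k-1}+1)^k=\Omega(n^{k(k-1)})$ distinct sequences of Betti numbers. \qed

\section{The Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
We first prove the upper bounds, and then construct the extremal supports.

\step{The Easy Sign Vectors:} A tope with $d=0$ gives at most $2$ types,
according to the sign of the constant $h$. The first two cases of
Lemma~\ref{lem:nontope} give one type.

In the third case, which requires a non-generic $\cA$, the type depends only on
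the number $N$ of components of $\{h>0\}$. For $d=0$ this is immediate from
Lemma~\ref{lem:model}. For $d=1$, the set $\{h(s)-e^\tau\geq0\}$ consists of $N$
disjoint, smoothly and properly embedded closed half-planes in $\R^2$. Such a
configuration is unique up to diffeomorphism and has a mirror-symmetric model,
so Lemma~\ref{lem:model} applies again. Since $h$ is piecewise monotone with
finitely many pieces, $N$ is the number of letters $+$ in the word of
$h-\delta$, for small $\delta>0$. Passing to $h-\delta$ amounts to multiplying
$P$ by $e^\delta$. As $\#\cA'\leq n+2$, Proposition~\ref{prop:word} shows that
this word has length at most $n+2$. So $N\leq(n+3)/2$, and there are at most
$(n+5)/2\leq n+2$ types.

\medskip
From now on $\eps$ is a tope with $d=1$, and we count the words allowed by
Proposition~\ref{prop:word}. We need two coincidences between types.
\begin{itemize}
\item[(i)] If $\alpha=\beta$, a word and its negative give the same type:
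exchange $\xi$ and $\eta$.
\item[(ii)] If $\alpha=\beta+1$, the words $+$ and ${+}{-}{+}$ give the same
type. Indeed, $Z(1)$ and $Z(s^2-1)$ are standardly embedded copies of
$S^{\alpha-1}\times\R^{\beta+1}$ and $S^\beta\times\R^\alpha$. Likewise, if
$\beta=\alpha+1$, the words $-$ and ${-}{+}{-}$ give the same type.
\end{itemize}

\step{No Tied Ends:} This case covers all generic $\cA$. The first and last
letters are fixed, so there are at most $\lceil(r+2)/2\rceil$ words, where
$r+2\leq n+3$. This is at most $\lfloor(n+3)/2\rfloor$ unless $n$ is even and
$r+2=M=n+3$. In that case $x_0=x_{r+1}$, and we may assume both are $+$. By
Lemma~\ref{lem:flex}, the $n+2$ forms not vanishing at the right end of $I$
alternate in sign, and the remaining form is positive. So $p=q+1$. The words $+$
and ${+}{-}{+}$ were both counted, and (ii) lowers the count by one.

\step{One Tied End:} Here $r+2\leq n+2$ and one end letter is fixed. So there
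are at most $n+2$ words.

\step{Two Tied Ends:} Here $r+2\leq n+1$. Up to reversal there are two words of
each odd length and one of each even length, and only one word of length $r+2$
can occur. The total is at most $r+2+\lceil(r+1)/2\rceil$. This is at most
$\lfloor3n/2\rfloor$ if $r\leq n-2$, and it equals $4$ if $n=2$.

There remains the case $n\geq3$, $r=n-1$, and $M=n+1$. Exactly one form of each
sign vanishes at each end of $I$. The other $n-1$ forms alternate in sign by
Lemma~\ref{lem:flex}, so $|p-q|\leq1$. If $n$ is odd then $p=q$, and (i) leaves
at most $n+1$ types. If $n$ is even then $|p-q|=1$. Our count $\frac{3n}{2}+1$
then includes all words of lengths $1$ and $3$, and (ii) lowers it by one. This
completes the upper bounds.

\step{Realizing All the Words:} Supports whose discriminant curve has the
maximal number of cusps were found earlier (see \cite[Ex.\ 4.3]{drt}). We also
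need to control the sign changes of $g_\gamma$.

Fix $M\geq3$ distinct rational numbers $t_j$, two of them $0$ and $1$ and the
others outside $[0,1]$. Consider the $M$-dimensional space of functions
\[
\sum_jw_j(t-t_j)\log|t-t_j|+(\text{affine function}),\qquad
\sum w_j=\sum w_jt_j=0 .
\]
Their second derivatives have numerators of degree at most $M-3$. By Rolle's
Theorem, a nonzero member has at most $M-1$ zeros in $[0,1]$, so we can
interpolate at any $M$ points of $[0,1]$. Choose a member $g$ that vanishes at
$0$ and $1$ and has alternating signs at $M-2$ interior points. After a small
perturbation and a correction of the affine part, we may assume that the $w_j$
are rational. Then $g''$ has $M-3$ simple zeros in $(0,1)$, and consequently all
$w_j\neq0$.

Take the Gale forms $\ell_j:=w_j(t-t_j)$ and the tope of the interval $(0,1)$.
Then $r=M-2$ and $g=g_{\gamma_0}$ for some $\gamma_0$. We can tie an end by
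replacing its form $\ell$ with the two forms $2\ell$ and $-\ell$. We can also
split any form $\ell$ into two copies of $\ell/2$. Both moves change $G$ only by
a linear function. In the examples below, the forms are not all proportional
even after any two are deleted. So they are the Gale forms of $n+3$ distinct
points of $\Z^n$, constructed as in Lemma~\ref{lem:real}. We will always have
$r\geq2$, so $d=1$ by Proposition~\ref{prop:normal}.

Proposition~\ref{prop:word}, applied with both ends tied, shows that the word of
$g$ on $[0,1]$ is $x_1\cdots x_r$. Now prescribe a nonzero sign for $g_\gamma$
at each tied end. The corresponding $\gamma$ form an open convex set $C$, on
which the first and last letters of the word of $\tg$ are constant. Points of
$C$ near $\gamma_0$ give the longest subword of $x_0\cdots x_{r+1}$ with these
end letters. Adding to $g$ a large affine function with the appropriate signs at
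$0$ and $1$ gives a point of $C$ whose word has length at most $2$.

Every intermediate length of the same parity also occurs. Indeed, the graphs of
$G$ over two different arcs have at most one common tangent. This is because the
difference of the intercepts of their tangents, as a function of the slope, has
derivative equal up to sign to the distance between the abscissas of the two
points of contact. So, outside a finite subset of $C$, the function $g_\gamma$
has at most one multiple zero in $(0,1)$, and its multiplicity is at most $3$.
Near an untied end, $g'_\gamma$ is infinite in the limit and $\tg$ is monotone,
so no letters appear or disappear there. Locally, then, the length takes at most
two values, which differ by $2$. Since $C$ minus a finite set is connected, no
length is skipped.

\step{The Extremal Supports:} We separate types by \eqref{eq:poin}.

Take $M=n+3$ and no ties. No two forms are proportional, so $\cA$ is generic.
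There are $\lfloor(n+3)/2\rfloor$ lengths between $2$ and $n+3$ with the parity
of $n+3$, and they give different total Betti numbers. So the first bound is
attained.

For the second bound with $n=2$, the polynomials $x^2+y^2-c_1x-c_2y+c_3$ with
$c_i>0$ give the empty set, an oval, one arc, and two arcs. For $n=3$, take
$M=5$ and tie one end. Then $\alpha=\beta=1$, and the lengths $1,\ldots,5$ give
the five polynomials $1,0,z,2z,3z$.

For $n\geq4$, let $M$ be the odd number in $\{n,n+1\}$ and tie both ends. This
gives $|p-q|=1$, and $(3M-1)/2$ words up to reversal. If $n$ is even, exactly
two of these words have the same polynomial \eqref{eq:poin}, so we get $3n/2$
types. If $n$ is odd, we also split one form of the majority sign, so that
$|p-q|=2$. All $(3n-1)/2$ polynomials are then distinct. \qed

\section{The Proof of Theorem~\ref{thm:torus}}\label{sec:torus}
Represent $\Pro^1_\R$ by a closed half-circle in $\R^2$ that starts at a pole.
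Each pair of topes $\pm\eps$ then corresponds to one interval between
consecutive poles.

\step{Assertion (1):} Attach a bit to each arc $J$. If $J$ is convex, the bit is
$1$ exactly when $g_\gamma\geq0$ throughout $J$. If $J$ is concave, it is $1$
exactly when $g_\gamma>0$ somewhere on $J$. There are no tied ends. So by
Propositions~\ref{prop:normal} and~\ref{prop:word}, the type in an orthant whose
sign vector is a tope is determined by the bits of the arcs in its interval. By
Lemma~\ref{lem:nontope}, the type in any other orthant does not depend on
$\gamma$.

If a bit is $1$ for $\gamma$ and $0$ for $\gamma'$, then the linear form
$g_\gamma-g_{\gamma'}$ is positive somewhere on that arc. A linear form cannot
take the signs $+,-,+$ in this order on a half-circle. So no three arcs, taken
in order, can display both the pattern $101$ and the pattern $010$. The
Sauer-Shelah Lemma \cite{sauer} says that a subset of $\{0,1\}^N$ in which no
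three coordinates display all eight patterns has at most $1+N+\binom N2$
elements.

By Lemma~\ref{lem:flex} there are at most $2M-3\leq2n+3$ arcs. Each belongs to
one of the four classes. Summing over the classes, the number of types is at
most
\[
4+(2n+3)+\binom{2n+3}{2}=2n^2+7n+10 .
\]

\step{Assertion (3):} Give each arc a second bit, with the strict and weak
inequalities exchanged. Treat each pole as an additional one-point arc. The two
bits of one arc are nested, so again no three bits display all eight patterns.
There are $O(n)$ bits, and hence $O(n^2)$ bit vectors.

These bits determine the type in every orthant. For topes, this follows as
before. It remains to treat the third case of Lemma~\ref{lem:nontope}, where we
saw in Section~\ref{sec:exact} that only the number of components of $\{h>0\}$
matters. If the affine relations on $\cA'$ form a line, then $h$ is a constant,
and is a fixed nonzero multiple of the value of $g_\gamma$ at a pole. Otherwise
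the Gale forms outside $\cA'$ are zero, and $\cA'$ has the same function
$g_\gamma$ as $\cA$. For $d=0$, Proposition~\ref{prop:normal} shows that the
bits give the sign of $h$. For $d=1$, replacing $h$ by $h-\delta$ replaces
$g_\gamma$ by $g_\gamma-\delta$ on $\Lambda$. So by Proposition~\ref{prop:word},
the bits give the word of $h-\delta$ for small $\delta>0$.

\step{Assertion (2):} Let $n$ be large, $R:=\lfloor\sqrt n\rfloor$, and
$K:=\lfloor(n-15)/R\rfloor-4$. Use Lemma~\ref{lem:interp} to obtain an analytic
function $\psi$ on $[-2,2]$ taking the values $-1,1,\ldots,-1,1$ at $2R$
increasing points. Let $y_0\in(-1,1)$ be a regular value. There are then $R$
points where $\psi=y_0$ and $\psi'>0$. Surround them by disjoint closed
intervals $\Omega_1,\ldots,\Omega_R\subset(-2,2)$ on which $\psi'>0$.

Call an affine function $L$ {\bf admissible} if $\psi-L$ has positive derivative
on each $\Omega_i$, is negative at its left end, and is positive at its right
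end. This is an open condition, satisfied by the constant $y_0$. In each
$\Omega_i$, mark the two endpoints and $K$ {\bf inner} points. Choose the inner
marks so close to the point where $\psi=y_0$ that every $L$ agreeing with $\psi$
at inner marks of two different intervals is admissible. Since $\psi$ is
analytic and not affine, we can also arrange that no such $L$ agrees with $\psi$
at a third mark.

In the plane of affine functions, each inner mark $\tau$ defines the line
$\{L\mid L(\tau)=\psi(\tau)\}$. This arrangement has $\binom R2K^2$ admissible
vertices, each on exactly two lines. For a generic linear height function, each
such vertex is the lowest point of the closures of four faces: the vertex
itself, two edges, and one region. So admissible functions $L$ produce at least
$4\binom R2K^2$ distinct vectors of signs $+,0,-$ of $\psi-L$ at the marks, each
with at most two zeros. Fix one $L$ for each of these vectors.

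Apply Lemma~\ref{lem:real} to the functions defining $\psi$ and the functions
$\delta_1(t-\tau)$, one for each mark $\tau$, all with label $0$. Include also
four copies of the constant $1$, with labels $e_1,e_1,e_2,e_2$. This is possible
because $N_0\leq R(K+4)+18\leq n+3$. For $0<\delta\ll\delta_1\ll1$, each mark is
replaced by a nearby pole, and $G$ is uniformly close to $\psi$ plus an affine
function. So for each chosen $L$ there is a $\gamma$ such that $g_\gamma$ is
uniformly close to $\psi-L$ and has the chosen signs at the poles. The zeros can
be matched exactly, because there are at most two of them.

Consider the interval between two consecutive poles coming from the same
$\Omega_i$. On this interval, the form vanishing at the left end is positive and
the form vanishing at the right end is negative. So the word begins with $+$ and
ends with $-$. If the chosen signs at the two ends are equal, then $g_\gamma$
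has no zero on the closed interval. The word is then ${+}{-}$, and $Z$ is
contractible. Otherwise the signs at the ends are $(-,+)$, $(0,+)$, or $(-,0)$,
and we call the interval {\bf active}. Since $g'_\gamma\to-\infty$ at our poles,
in all three cases a negative value of $g_\gamma$ precedes a positive one. The
word then has length at least $4$, and $Z$ is not contractible. Both conclusions
persist when we move $\gamma$ slightly to make $f$ non-degenerate.

Each $\Omega_i$ has either one active interval, or two active intervals sharing
the pole with sign $0$. So the set of active intervals determines the chosen
sign vector. By Lemma~\ref{lem:real}, all these intervals have topes in the
class of $(1,\ldots,1)$. Taking $f$ with positive coefficients, we thus obtain
hypersurfaces no two of which are diffeotopic in $(\R^*)^n$.

Reflections cannot identify any of them. Indeed, by Lemma~\ref{lem:nontope}, and
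since $\alpha,\beta\geq1$ for every tope, the positive orthant is the only
orthant in which such an $f$ has no zeros. The number of types is therefore at
least $2R(R-1)K^2=2n^2-O(n^{3/2})$. \qed

\end{document}
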